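\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mf}{\mathfrak}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Rr}{\mathring{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\pr}{pr}

\title{Einstein fillings of pinched distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A basic problem about complete Einstein metrics of infinite volume is to
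decide which geometric structures occur on their boundary at infinity.
Graham and Lee \cite{GL} filled the conformal structures near the round
sphere, and Biquard \cite{Biq} did the same for CR and
quaternionic-contact structures. For the Cayley hyperbolic plane, the
analogous structure is a distribution of rank $8$ on $S^{15}$ whose Levi
bracket is everywhere that of the octonionic Heisenberg algebra. It has no
deformations \cite{Yam}.

Armstrong and Biquard \cite{AB} allowed the Levi bracket to vary. Let
$\cD_0$ be the standard distribution on $S^{4m-1}$ or $S^{15}$. They proved
that a distribution which is $C^{3,\beta}$-close to $\cD_0$ bounds a
complete Einstein metric, asymptotic at each boundary point to one of
Heber's homogeneous metrics \cite{Heb}. The formal part of their
construction uses only a pointwise algebraic condition on the Levi
bracket. Closeness to $\cD_0$ is needed for the analysis, which is
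perturbative, as in \cite{GL,Biq}.

We show that in the octonionic case the deformation need not be small. Call
a distribution $\cD$ \emph{$\epsilon$-pinched} if, at each point $x$, the
Levi bracket $\Lambda^2\cD_x\to T_xS^n/\cD_x$ is within $\epsilon$ of the
standard bracket $\kappa$ in some bases of $\cD_x$ and $T_xS^n/\cD_x$. This
condition involves only the isomorphism type of the nilpotent Lie algebra
$\mf n_x=\cD_x\oplus T_xS^n/\cD_x$.

\begin{theo}\label{th:main}
There is a universal $\epsilon>0$ with the following property. Let
$(\cD_s)_{0\le s\le1}$ be any smooth path of $\epsilon$-pinched
distributions of rank $8$ on $S^{15}$, starting from the standard one. Then
$\cD_1$ is the boundary at infinity of a complete Einstein metric of
negative sectional curvature on the ball $B^{16}$. At each $x\in S^{15}$
this metric is asymptotic to Heber's metric for $\mf n_x$.
\end{theo}

Nothing is assumed about the length of the path, the distance from $\cD_1$
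to $\cD_0$, or the derivatives of the Levi bracket. For example, take a
small deformation of $\cD_0$ which is supported in a small ball and changes
the type of the bracket somewhere. Use the automorphisms of $\cD_0$ to put
copies of it in $k$ disjoint balls. Theorem \ref{th:main} applies for all
$k$. For large $k$, no diffeomorphism brings the result into a small $C^2$
neighbourhood of $\cD_0$, since there the type of the bracket is a
uniformly Lipschitz function of the point.

In the quaternionic case we obtain a perturbative statement, but with
smallness required of only one derivative, taken along the distribution.
Let $\Pi$ and $\Pi_0$ be the orthogonal projections onto $\cD$ and $\cD_0$,
viewed as matrix valued functions on $S^n\subset\R^{n+1}$.

\begin{theo}\label{th:hor}
Let $n=4m-1\ge11$ in the quaternionic case, or $n=15$ in the octonionic
case. There is $\epsilon>0$ such that the conclusion of Theorem
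\ref{th:main} holds, on $B^{n+1}$, for every smooth distribution $\cD$ with
\[ |\Pi-\Pi_0|\le\epsilon,\qquad
   |d(\Pi-\Pi_0)(v)|\le\epsilon|v|\quad\text{for all }v\in\cD. \]
\end{theo}

In particular $C^{3,\beta}$ can be replaced by $C^1$ in \cite{AB}. It
cannot be replaced by $C^{0,\beta}$ with $\beta<1$: such a neighbourhood
contains distributions which are integrable on an open set, and these have
no Einstein model of the kind considered here. For conformal structures,
data of low regularity were treated by Bahuaud and Lee \cite{BL}.

Theorem \ref{th:main} rests on an a priori estimate. Let $R_0$ be the
curvature tensor of the model hyperbolic space, with sectional curvature in
$[-1,-\frac14]$. Define the \emph{defect} of a metric $g$ at $x$ by
\[ \df_g(x)=\min|R_x-R_0|+|\nabla R|_x, \]
where the minimum is over orthonormal frames.

\begin{theo}\label{th:est}
There is $\delta_1>0$ such that for every $\delta>0$ there is $\epsilon>0$
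with the following property. Let $(M^{16},g)$ be complete and simply
connected, with $\Ric=-9g$. Suppose that its defect relative to the Cayley
plane is at most $\delta_1$ everywhere, and at most $\epsilon$ outside some
compact set. Then the defect is at most $\delta$ everywhere.
\end{theo}

Two questions remain open. First, we do not know whether every sufficiently
pinched distribution on $S^{15}$ is reached by a pinched path, up to
diffeomorphism. Such a path is however necessary for the existence of a
filling with small defect (Proposition \ref{prop:conv}). Second, we do not
know the quaternionic analogue of Theorem \ref{th:main}. The analogue of
Theorem \ref{th:est} is false, because the fillings of non-flat
quaternionic-contact structures in \cite{Biq} are symmetric only at
infinity.

The article has three parts. The first is mostly algebraic. We attach a
$Spin(7)$-structure to a metric with an approximate Busemann function, and
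deduce from Kostant's theorem a Liouville theorem for the linearized
equations. The second part proves Theorem \ref{th:est}. The difficulty is
that the type of the bracket is scale invariant, so quadratic errors might
add up over infinitely many scales. An integral inequality shows that they
have a favourable sign. The third part constructs the metrics by a
continuity method.

\section{Algebraic preliminaries}

Let $(\X,g_0)$ be the quaternionic or octonionic hyperbolic space of
dimension $n+1$. Let $\mf n=V_1\oplus V_2$ be its Heisenberg algebra, with
the standard inner product and bracket
$\kappa\in W=\Lambda^2V_1^*\otimes V_2$. Put
\[ \cH=\tfrac12\dim V_1+\dim V_2,\qquad
   \lambda=-\tfrac14\dim V_1-\dim V_2 . \]
In the octonionic case $\cH=11$ and $\lambda=-9$. Throughout, Einstein
means $\Ric=\lambda g$, and $\Delta=\operatorname{div}\operatorname{grad}$.

Each $\ell\in W$ defines a solvable algebra $\R H\oplus V_1\oplus V_2$,
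with $\operatorname{ad}H=-j/2$ on $V_j$. Points of the corresponding group
$S_\ell$ are written $(y,r)=y\exp(rH)$, with $y$ in the nilradical. For
$\ell=\kappa$ we write $\mf s$, $S$ and $N$, and identify $S$ with $\X$. As
left invariant fields on $S$, we have $H=\partial_r$ and
$X=e^{-jr/2}\check X$ for $X\in V_j$, where $\check X$ is left invariant
on $N$.

We use three known results.

\smallskip
(A) \cite[Proposition 3, Remarks 4 and 5, Theorem 9]{AB}. For $\ell$ near
$\kappa$ there is an inner product $G(\ell)$ which defines a left invariant
Einstein metric on $S_\ell$ (Heber's metric), makes $H,V_1,V_2$ orthogonal,
and has $|H|=1$ and determinant one on $V_1$. It is smooth and equivariant
in $\ell$, and standard for $\ell=\kappa$. A sufficiently pinched
distribution $\cD$ thereby acquires metrics $\gamma$ on $\cD$ and $\eta^2$
on $TS^n/\cD$, unique up to $(\gamma,\eta^2)\mapsto(f\gamma,f^2\eta^2)$.
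Identify $TS^n/\cD$ with $\cD^\perp$. Then
\[ g_\cD=dr^2+e^r\gamma+e^{2r}\eta^2 \]
satisfies $\Ric(g_\cD)-\lambda g_\cD=O(e^{-r/2})$ with all derivatives.
Based at $(x,r)$, it converges smoothly to Heber's metric for $\mf n_x$ as
$r\to\infty$. The convergence is uniform in $x$ and in compact smooth
families.

\smallskip
(B) On $\X$, the linearized Einstein operator in Bianchi gauge is
$P_0=\frac12\nabla^*\nabla-\Rr$, and the largest eigenvalue of $\Rr$ is $1$
\cite[\S I.4]{Biq}. The equation $P_0h=0$ has no nonzero bounded solution
\cite[Corollary 1.10 and \S5]{Bam}.

\smallskip
(C) Let $\mf g$ be the Lie algebra of isometries of the Cayley plane. The
\emph{homogeneity} of an element of $\Lambda^p\mf n^*\otimes\mf g$ is its
eigenvalue under $2H$. By Kostant's theorem \cite{Kos,Yam},
$H^1(\mf n,\mf g)$ lies in homogeneity $-1$, and $H^2(\mf n,\mf g)$ in
homogeneity $0$. Indeed, the grading of $F_4$ is given by the last short
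simple root $\alpha_4$. The relevant Weyl group elements are $s_4$ and
$s_4s_3$, and both fix the highest root. The homogeneities are thus $1-2$
and $1+1-2$.

\smallskip
We identify the open ball with $\R^{n+1}$, with polar coordinates $(x,r)$.
We say that $\cD$ is the \emph{boundary at infinity} of $g$ if
$g-g_\cD=O(e^{-r/2})$ with all derivatives. By (A), this includes the
asymptotic statement in Theorem \ref{th:main}.

We shall often use the following consequence of Cheeger--Gromov
compactness. Take pointed Hadamard manifolds whose defect tends to zero on
larger and larger balls. They converge to $\X$ in $C^{2,\beta}$, and
smoothly if they are Einstein.

\medskip
Until the end of Section \ref{sec:est} we are in the octonionic case. The
group $GL(V_1)\times GL(V_2)$, with Lie algebra $\mf l$, acts on $W$. The
stabilizer of $\kappa$ is $\R_+^*Spin(7)$, and the factor $\R_+^*$ acts
trivially on $W$. Let $\mf m=\mf{spin}(7)$, let $\mf l'$ be an invariant
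complement of $\mf m$ in $\mf{sl}(V_1)\oplus\mf{gl}(V_2)$, and put
$W_0=(\mf l\cdot\kappa)^\perp$. The map
\begin{equation}\label{eq:slice}
 \mf l'\times W_0\to W,\qquad (A,w)\mapsto e^A\cdot(\kappa+w),
\end{equation}
is a $Spin(7)$-equivariant diffeomorphism near the origin.

A \emph{pair} is a metric $g$ and a function $r$ which on every unit ball
are $C^{10}$-close to $(g_0,r)$ on $S$, up to adding a constant to $r$. The
tolerance is small and fixed. An \emph{Einstein pair} also satisfies
\begin{equation}\label{eq:pair}
 \Ric(g)=\lambda g,\qquad \Delta e^{-\cH r}=0 .
\end{equation}
By elliptic regularity, Einstein pairs have uniform bounds on derivatives
of all orders. Heber's metrics give examples.

For a pair, put $\partial_r=\nabla r/|\nabla r|^2$. The principal
curvatures of the level sets are near $\frac12$ and $1$, so their tangent
bundles split as $E_1\oplus E_2$. Consider the nearly orthonormal frames
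$\mf s\to T_xM$ such that:
\begin{itemize}
\item $H\mapsto\partial_r$ and $V_j\to E_j$, preserving volume on $V_1$;
\item the Levi bracket of $E_1$ in the level set is $\kappa+\mu$, with
  $\mu\in W_0$ small.
\end{itemize}
By \eqref{eq:slice} they form a principal $Spin(7)$-bundle $\cP$, with an
equivariant function $\mu:\cP\to W_0$. Let $\omega_{\mf s}$ be its solder
form, and let $G$ be the matrix of $g$ in these frames.

In the left invariant frame of Heber's metric on $S_{\kappa+w}$, the
orthogonal projection of the Levi-Civita form onto $\mf m$ is a constant
$\Gamma(w)\in\mf s^*\otimes\mf m$. For any pair we give $\cP$ the
connection
\[ \omega_{\mf m}=\pr_{\mf m}\omega^{LC}-\Gamma(\mu)\circ\omega_{\mf s}. \]
The left invariant frames of Heber's metrics are then parallel. The form
$\omega=\omega_{\mf m}+\omega_{\mf s}$ is a coframe on $\cP$ with values in
$\mf p=\mf m\ltimes\mf s\subset\mf g$. Its dual fields satisfy
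\[ [\tilde X,\tilde Y]=\big([X,Y]+\Omega(X,Y)\big)^{\sim}
   \quad(X,Y\in\mf s),\qquad
   \Omega=-d\omega-\tfrac12[\omega,\omega]. \]
For a function $f$ on $\cP$, $\nabla f$ denotes the derivatives
$\tilde Xf$, $X\in\mf s$, and $|f|_k^2=\sum_{j\le k}|\nabla^jf|^2$.

We call $c=(\Omega,G)$ the \emph{structure function}. The $W$-component of
$\Omega$ is $\mu$. For Heber's pair on $S_{\kappa+w}$, the structure
function is the constant $c_w=(w,G(\kappa+w))$. Thus
\[ u=(c-c_\mu,\ \nabla\mu) \]
vanishes for all of Heber's pairs, and measures the distance to that
family. We write $c'$ for the derivative of $w\mapsto c_w$ at $0$.

Let $\alpha\in V_1^*\otimes V_2$ be the corresponding component of
$\Omega(H,\cdot)$. For $X,Y\in V_1$ put
$\sd\alpha(X,Y)=\tilde X\alpha(Y)-\tilde Y\alpha(X)$. The $V_2$-component
of the Jacobi identity for $\tilde H,\tilde X,\tilde Y$ reads
\begin{equation}\label{eq:jac}
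 \tilde H\mu=\sd\alpha-A\cdot(\kappa+\mu)-Q .
\end{equation}
Here $A\in\mf l$ is the block diagonal part of $\Omega(H,\cdot)$, and
\[ Q(X,Y)=\alpha(\Omega_{V_1}(X,Y))-\Omega_{V_2}(X,\alpha Y)
          +\Omega_{V_2}(Y,\alpha X)=O(|u|^2). \]

The structure function of an Einstein pair satisfies a universal smooth
system
\begin{equation}\label{eq:N}
 \cN(c,\nabla c,\nabla^2c)=0 .
\end{equation}
It consists of the Bianchi identity, the vanishing of the $H$-component of
$\Omega$ (that of $\omega$ being $dr$), the equations \eqref{eq:pair}, and
the conditions defining $\cP$ and $\omega_{\mf m}$. The Koszul formula
expresses all these in terms of $c$. In particular $\cN(c_w,0,0)=0$.

An \emph{infinitesimal solution} is a smooth function
$\dot c=(\dot\Omega,\dot G)$ on $S$ solving the linearization of
\eqref{eq:N} at $c_0$, where $\nabla$ now denotes left invariant
derivatives. We call it \emph{bounded} if it is bounded together with all
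these derivatives. The constants $c'w$ are examples.

Let $d_0$ be the differential of the Lie algebra $\mf s$ with coefficients
in $C^\infty(S)\otimes\mf g$. Equivalently, it is the exterior derivative
of the flat connection defined by the Maurer--Cartan form $\omega_0$ of
$S$. On forms of homogeneity $j$ not involving $dr$,
\begin{equation}\label{eq:d0}
 d_0=dr\wedge(\partial_r+\tfrac j2)+d^t .
\end{equation}
Here $d^t$ is the algebraic differential $\partial$ of
$\Lambda\mf n^*\otimes\mf g$, plus derivatives along $\mf n$ which strictly
raise the homogeneity. The linearized Bianchi identity is
$d_0\dot\Omega=0$. It contains the linearization of \eqref{eq:jac}, whose
orthogonal projection $p_0$ onto $W_0$ is
\begin{equation}\label{eq:lin}
 \partial_r\dot\mu=p_0\,\sd\dot\alpha .
\end{equation}
The operator $\sd$ is $e^{-r/2}$ times a fixed operator on $N$. So for a
bounded solution, $\dot\mu(\cdot,r)$ has a limit $\dot\mu_\infty$ as
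$r\to+\infty$, in the sense of distributions. The aim of this section is
the following result.

\begin{prop}\label{prop:liou}
A bounded infinitesimal solution with $\dot\mu_\infty=0$ vanishes.
\end{prop}

\begin{proof}
\emph{Step 1: $\dot\Omega$ has a bounded primitive with values in $\mf g$.}
Let $\cB$ be the space of finite sums of left invariant distributional
derivatives of bounded continuous functions on $S$. The form
\[ \bar\alpha(y,r)=-\int_r^\infty e^{(r-t)/2}\dot\alpha(y,t)\,dt \]
is bounded and continuous, of homogeneity $-1$. It satisfies
$(\partial_r-\frac12)\bar\alpha=\dot\alpha$. By \eqref{eq:lin}, it also
satisfies $p_0\sd\bar\alpha=\dot\mu-\dot\mu_\infty=\dot\mu$. Write
\[ \dot\Omega-d_0\bar\alpha=\Theta+dr\wedge\sigma . \]
The lowest homogeneous parts of $\mf n^*\otimes\mf g$ and
$\Lambda^2\mf n^*\otimes\mf g$ are $V_1^*\otimes V_2$ and $W$. Hence
$\sigma$ has homogeneity $\ge0$, and the homogeneity zero part of $\Theta$
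lies in $\mf l\cdot\kappa=\partial\mf l$.

Since $d^t\Theta=0$, the lowest part $\Theta_j$ of $\Theta$ is
$\partial$-closed. It equals $\partial a_j$ for some $a_j$ of homogeneity
$j$ with coefficients in $\cB$. We have just seen this for $j=0$, and for
$j>0$ it follows from (C). Subtracting $d_0a_j$ raises the lowest
homogeneity of $\Theta$, and keeps that of $\sigma$ nonnegative. After
finitely many steps $\Theta=0$, and then $d^t\sigma=0$. By (C) again, the
lowest part of $\sigma$ is some $\partial\psi_j$, and we remove it using
$d_0(\psi_j\,dr)=-dr\wedge d^t\psi_j$. In the end $\dot\Omega=-d_0a'$,
where $a'$ has coefficients in $\cB$.

To smooth $a'$, let $S$ act on forms by right translation combined with the
adjoint action. This action $\varrho$ has generators
$d_0\iota_X+\iota_Xd_0$, so
\[ \dot\Omega=-d_0\Big(\varrho(e^X)a'
      +\int_0^1\varrho(e^{tX})\iota_X\dot\Omega\,dt\Big). \]
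Averaging over $X\in\mf s$ against a test function, we may assume that $a'$
is smooth and bounded with all derivatives.

\emph{Step 2: the metric does not vary.} As $S$ is contractible, we also
have $\dot\Omega=-d_0a$ for a smooth $\mf p$-valued form $a$. Its
$H$-component is closed, say equal to $d\phi$. The coframe $\omega_0+ta$
and the matrix $G(\kappa)+t\dot G$ have structure function
$c_0+t\dot c+O(t^2)$ on compact sets. They therefore satisfy \eqref{eq:N}
to first order. Put
\[ h=\dot G+2\operatorname{sym}(\pr_{\mf s}a), \]
where $\pr_{\mf s}:\mf g\to\mf s$ is the projection along the isotropy
algebra. Then $(h,\phi)$ solves the linearization of \eqref{eq:pair}. The
conditions defining $\cP$ and $\omega_{\mf m}$ are nondegenerate, by
\eqref{eq:slice} and the gap between the principal curvatures. So our
coframe agrees to first order with the one attached to
$(g_0+th,r+t\phi)$. That is, $\dot c=\sD(h,\phi)$, where $\sD$ is the
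linearization of $(g,r)\mapsto c$.

Now $a-a'=d_0\psi$ for a function $\psi:S\to\mf g$. The tensor
$2\operatorname{sym}(\pr_{\mf s}d_0\psi)$ is the Lie derivative of $g_0$
along $\pr_{\mf s}\psi$, as one sees by pulling back the Maurer--Cartan
form of the isometry group by $x\mapsto x\exp(t\psi(x))$. Hence $h$ is, up
to a Lie derivative, bounded with all derivatives. It remains so when put
in Bianchi gauge, because this amounts to inverting $\nabla^*\nabla+9$ on
bounded vector fields. By (B), $h=\cL_Zg_0$ for some vector field $Z$.
Since $c_0$ is constant, $\sD(\cL_Zg_0,Zr)=0$. Changing $\phi$, we obtain
\[ \dot c=\sD(0,\phi),\qquad (\Delta-2\cH\partial_r)\phi=0 . \]

\emph{Step 3: the function does not contribute.} The function
$\partial_r\phi=-\frac12\dot G(H,H)$ is bounded with all derivatives. Let
$Y=e^{-kr/2}\check Y$, with $k>0$, be a product of fields from $V_1$ and
$V_2$. Then $\partial_r\check Y\phi=O(e^{kr/2})$. Letting $r\to-\infty$, we
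find $\phi_-\in C^\infty(N)$ such that $Y(\phi-\phi_-)$ is bounded for
every such $Y$. So every left invariant operator without constant term
takes $\phi'=\phi-\phi_-$ to a bounded function. It follows that
$\sD(0,\phi_-)$ and $(\Delta-2\cH\partial_r)\phi_-$ are bounded. Both are
finite sums $\sum_{k>0}e^{-kr/2}f_k(y)$, so both vanish. We may therefore
replace $\phi$ by the Lipschitz function $\phi'$.

For $y$ in the centre of $N$, the function $f(x)=\phi'(yx)-\phi'(x)$ solves
the same equation, and $|f|\le Ce^r$. The function $1+e^{\cH r}$ is also a
solution, and $f/(1+e^{\cH r})\to0$ uniformly as $r\to\pm\infty$. The
maximum principle for bounded solutions on the slabs $|r|\le T$ gives
$f=0$. Thus $\phi'$ is invariant under the centre. For arbitrary $y\in N$
we then have $|f|\le Ce^{r/2}$, and again $f=0$. So $\phi'$ depends only on
$r$, and is a combination of $1$ and $e^{\cH r}$. Being Lipschitz, it is
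constant, and $\dot c=0$.
\end{proof}

\begin{rem}
In the quaternionic case $H^2(\mf n,\mf g)$ has a component of homogeneity
$2$, which carries the curvature of quaternionic-contact structures. This
is where Step 1 fails.
\end{rem}

\section{The a priori estimate}\label{sec:est}

In this section all Einstein pairs are on complete simply connected
manifolds. We put $\theta=\sup|c-c_0|_3$. The main result is:

\begin{prop}\label{prop:est}
There is a constant $C$ such that every Einstein pair with $\theta\le1/C$
satisfies $\theta\le C\limsup_{x\to\infty}|\mu|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{th:est}]
We may assume that the sectional curvature lies in $[-2,-\frac18]$. Let
$\cG$ be the Green function, and fix a point $\xi$ at infinity. By
\cite{AS,Anc}, the Poisson kernel
$K=\lim_{z\to\xi}\cG(\cdot,z)/\cG(x_0,z)$ exists. Moreover
$\cG(x,z)\le C\cG(x,y)\cG(y,z)$ whenever $y\in[x,z]$ is at distance at
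least $1$ from both ends. The constant depends only on the dimension and
the curvature bounds (see also \cite{BH}). By comparison,
$\cG(x,y)\le Ce^{-d(x,y)}$ for $d(x,y)\ge1$. Hence
\begin{equation}\label{eq:anc}
 K(x)\le Ce^{-d(x,y)}K(y)\qquad\text{for }y\in[x,\xi),\ d(x,y)\ge1 .
\end{equation}

Suppose that a sequence of such pointed manifolds converges to $\X$. A
subsequence of the normalized kernels converges to a positive harmonic
function on $\X$ which satisfies \eqref{eq:anc} for some $\xi$. This
function tends to zero at all other boundary points, so it is a Poisson
kernel of $\X$.

It follows that $r=-\cH^{-1}\log K$ makes $(g,r)$ an Einstein pair, with
$\theta$ as small as we like, once $\delta_1$ is small. By the same
argument, $\limsup_{x\to\infty}|\mu|$ tends to zero with $\epsilon$. Since
$\df_g\le C\theta$, Proposition \ref{prop:est} gives the result.
\end{proof}

To prove the proposition, we first need elliptic estimates relative to
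Heber's family.

\begin{lemm}\label{lem:ell}
For an Einstein pair and every $k$,
\[ |u|_k^2(x)\le C_k\int_{B(x,2)}|u|_{11}^2\,d\mathrm{vol},\qquad
   |c-c_0|_k+|u|_k\le C_k\theta . \]
\end{lemm}

\begin{proof}
Let $e=\sup_{B(x,1)}|u|_2$. It suffices to show $|u|_k(x)\le C_ke$. The
first claim then follows from the Sobolev embedding, and the second from
$e\le C\theta$.

Fix $z\in\cP_x$ and put $w=\mu(z)$. On a small ball of $\mf s$, the map
$X\mapsto\exp(\tilde X)z$ gives a chart of $M$ and a section of $\cP$. The
pullback of $\omega$ is determined from $\Omega$ by linear differential
equations along rays. The equation for $\omega_{\mf m}$ has as its source
$\Omega_{\mf m}$, a component of $u$. So $\omega_{\mf m}=O(e)$ in $C^2$.
Hence $c-c_w=O(e)$ in $C^2$ along the section. By the remaining equations,
$(g,r-r(x))$ differs from Heber's pair on $S_{\kappa+w}$ by $O(e)$
in $C^2$.

Construct harmonic coordinates for both metrics on a fixed small ball, with
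the same Dirichlet data. By Schauder estimates they differ by $O(e)$ in
$C^{2,\beta}$. In these coordinates the two pairs differ by $O(e)$ in
$C^0$. They solve the same quasilinear elliptic system, with uniform bounds
of all orders. Their difference thus solves a homogeneous linear elliptic
system, and is $O(e)$ in every $C^k$ on a smaller ball. Finally,
$\nabla^ku$ is a smooth function of a finite jet of the pair, and it
vanishes for Heber's pair.
\end{proof}

From now on, integrals over $M$ are taken with respect to
\[ e^{-\cH r}|dr|^2\,d\mathrm{vol}=d\nu\,dr . \]
Since $e^{-\cH r}$ is harmonic, this measure is invariant under the flow of
$\partial_r$. So $\nu$ is a fixed measure on the space of flow lines. We
lift the measure to $\cP$ using Haar measure. For $X\in\mf s$, the
divergence of $\tilde X$ is a smooth function of $(c,\nabla c)$. It
vanishes for Heber's pairs, where the measure is a right Haar measure.
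Therefore
\begin{equation}\label{eq:div}
 \operatorname{div}\tilde X=O(|u|_1).
\end{equation}

Let $(X_j)$ be an orthonormal basis of $V_1$. Normalize the inner product
of $W$ so that
$\langle w,\sd\alpha\rangle=\sum_{j,k}\langle w_{jk},\tilde X_j\alpha_k\rangle$.
Integrating \eqref{eq:jac} by parts against $2\mu$ will produce the
quadratic form
\[ q(u)=-2\sum_{j,k}\langle\tilde X_j\mu_{jk},\alpha_k\rangle . \]
This form is indefinite, but on solutions it is positive in the mean.

\begin{lemm}\label{lem:coer}
There is a constant $C$ such that, for every Einstein pair with
$\theta\le1/C$ and every compactly supported Lipschitz function $\chi$
on $M$,
\[ \int\chi^2q(u)\ge\frac1C\int\chi^2|u|_{11}^2-C\theta^2\int|d\chi|^2 . \]
\end{lemm}

The proof passes to a limiting affine action on a Hilbert space, a device
borrowed from rigidity theory (see \cite{Sha}).

\begin{proof}
If the lemma fails, there are pairs and functions $\chi_i$ with
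\[ \theta_i\to0,\quad \int\chi_i^2|u_i|_{11}^2=1,\quad
 \theta_i^2\int|d\chi_i|^2\to0,\quad \int\chi_i^2q(u_i)\to\bar q\le0 . \]
Lemma \ref{lem:ell} and the Poincar\'e inequality for $\chi_i$ on balls
give, for all $k$,
\[ \int\chi_i^2|u_i|_k^2\le
   C_k\int\chi_i^2|u_i|_{11}^2+C_k\theta_i^2\int|d\chi_i|^2\le C_k' . \]

\emph{The limit.} Take the ultraproduct of the real Hilbert spaces
$L^2(\cP_i)$. Let $\mf H$ be the closure in it of the classes of sequences
bounded in $H^1(\cP_i)$. Let $\Phi_X$ be the time one flow of $\tilde X$.
By \eqref{eq:div}, its Jacobian tends uniformly to $1$. Also $\Omega_i\to0$
with all derivatives. So if $e^Xe^Y=e^Z$ in $S$, the maps
$\Phi_Y\circ\Phi_X$ and $\Phi_Z$ become uniformly $C^1$-close. The
exponential map of $S$ is a diffeomorphism. Hence
$\pi(e^X)[f_i]=[f_i\circ\Phi_X]$ defines a strongly continuous orthogonal
representation of $S$ on $\mf H$.

We have $\tilde X(\chi_i\nabla^ku_i)-\chi_i\tilde X\nabla^ku_i\to0$ in
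$L^2$. So the components of $[\chi_i\nabla^ku_i]$ are smooth vectors, and
$d\pi(X)[\chi_i\nabla^ku_i]=[\chi_i\tilde X\nabla^ku_i]$. In particular
$[\chi_iu_i]\ne0$. Name its components
\[ v'=[\chi_i(c-c_\mu)],\qquad \mathsf b(X)=[\chi_i\tilde X\mu], \]
and write $\alpha$ for the component $[\chi_i\alpha]$ of $v'$.

Since $\Omega_{\mf m}$ is a component of $u$, we have
$[\tilde X,\tilde Y]\mu=\widetilde{[X,Y]}\mu+O(\theta|u|)$. The one-form
$X\mapsto\pi(x)\mathsf b(X)$ on $S$ is therefore closed. Its primitive
$b:S\to\mf H\otimes W_0$ with $b(1)=0$ is a cocycle:
$b(xx')=b(x)+\pi(x)b(x')$.

We claim that
\[ \dot c(x)=\pi(x)v'+c'b(x) \]
is an $\mf H$-valued infinitesimal solution. At each point of $\cP_i$,
subtract $\cN(c_\mu,0,0)=0$ from \eqref{eq:N}. By Taylor's formula,
$(c-c_\mu,\nabla c,\nabla^2c)$ satisfies the linearized system up to
$O(\theta|u|_2)$. For $j=1,2$ we also have
$\nabla^jc=\nabla^j(c-c_\mu)+c'\nabla^j\mu+O(\theta|u|_2)$. Multiplying by
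$\chi_i$ proves the claim at $x=1$. It follows everywhere, because
$\dot c(xx')=\pi(x)\dot c(x')+c'b(x)$. By \eqref{eq:lin}, we get in
particular $\mathsf b(H)=p_0\sd\alpha$.

\emph{The cocycle is a coboundary.} Put $a_t=e^{tH}$. The cocycle identity
gives $\pi(a_{-t})b(a_t)=-b(a_{-t})$ and
\[ d\pi(X_j)\,b(a_{-t})=e^{-t/2}\pi(a_{-t})\mathsf b(X_j)-\mathsf b(X_j). \]
As $d\pi(X_j)$ is skew-symmetric,
\begin{align*}
 \frac d{dt}\|b(a_t)\|^2&=-2\langle b(a_{-t}),\sd\alpha\rangle\\
 &=2\sum_{j,k}\langle d\pi(X_j)b(a_{-t})_{jk},\alpha_k\rangle
 =\bar q+O(e^{-t/2}).
\end{align*}
Since $\bar q\le0$, the norm $\|b(a_t)\|=\|b(a_{-t})\|$ is bounded. So the
affine isometric action $x\cdot p=\pi(x)p+b(x)$ has a point $p$ fixed by
all $a_t$. Mautner's argument shows that $p$ is fixed by $S$: for $y\in N$,
\[ \|y\cdot p-p\|=\|a_tya_{-t}\cdot p-p\|\to0\qquad(t\to+\infty). \]
Thus $b(x)=\pi(x)v-v$ with $v=-p$. By the same argument, vectors invariant
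under all $\pi(a_t)$ are invariant under $S$. We may therefore take $v$
orthogonal to them.

\emph{Conclusion.} The function $\dot c(x)+c'v=\pi(x)(v'+c'v)$ is again an
infinitesimal solution. Its scalar product with any $f\in\mf H$ is a
bounded infinitesimal solution, with
$\dot\mu(y,r)=\langle\pi(a_r)v,\pi(y)^{-1}f\rangle$. By the mean ergodic
theorem, the Ces\`aro means of $\dot\mu$ in $r$ tend uniformly to zero. So
$\dot\mu_\infty=0$, and Proposition \ref{prop:liou} gives $v'+c'v=0$. The
$W$-component of $v'$ vanishes, and that of $c'v$ is $v$. Hence $v=0$,
$v'=0$ and $\mathsf b=0$. This contradicts $[\chi_iu_i]\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Let $p_\mu:W\to W_0$ be the projection along $\mf l'\cdot(\kappa+\mu)$. It
sends $\mf l\cdot(\kappa+\mu)$ to $\mf m\cdot\mu$, which is orthogonal to
$\mu$. So \eqref{eq:jac} gives
\[ \partial_r|\mu|^2=2\langle p_\mu^*\mu,\sd\alpha\rangle+O(\theta|u|^2),
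   \qquad p_\mu^*\mu=\mu+O(|\mu|^2). \]
Multiply by $\chi^2$ and integrate by parts on $\cP$, using \eqref{eq:div}:
\[ -\int|\mu|^2\partial_r(\chi^2)\ge\int\chi^2q(u)
   -C\theta\int\chi^2|u|_1^2-C\theta\int|\chi||d\chi||u| . \]
For small $\theta$, Lemma \ref{lem:coer} absorbs the terms in $u$, and
\begin{equation}\label{eq:mono}
 \int|\mu|^2\,\partial_r(\chi^2)\le C\theta^2\int|d\chi|^2 .
\end{equation}

Let $\varphi$ be a test function on $\{r=0\}$, extended to be constant on
flow lines. The principal curvatures of the level sets are near $\frac12$
and $1$, so $|d\varphi|\le C_\varphi e^{-r/3}$ for $r\ge0$. Take
$\chi=\varphi\,\zeta(r)$. Here $\zeta$ rises linearly from $0$ to $1$ on
$[T,2T]$, equals $1$ on $[2T,T']$, and falls linearly to $0$ on $[T',2T']$.
Put $e=\limsup_{x\to\infty}|\mu|$. Letting $T'\to\infty$ in
\eqref{eq:mono}, we get for $T\ge1$
\begin{equation}\label{eq:box}
 \int_T^{2T}(\zeta^2)'\Big(\int\varphi^2|\mu|^2d\nu\Big)dr
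 \le C_\varphi\Big(e^2+\frac{\theta^2}T\Big).
\end{equation}
The constant depends only on the $C^1$ norm of $\varphi$ and the measure of
its support.

If the proposition is false, there are pairs with $\theta_i\to0$ and
$e_i/\theta_i\to0$. Choose base points where $|c-c_0|_3\ge\theta_i/2$, and
normalize $r$ to vanish there. The pairs converge to $(S,g_0,r)$. By Lemma
\ref{lem:ell}, a subsequence of $(c-c_0)/\theta_i$ converges to a nonzero
bounded infinitesimal solution. Transplant any $\varphi\in C_c^\infty(N)$
and pass to the limit in \eqref{eq:box}. For each $T$ we find
$r\in[T,2T]$ with $\int_N\varphi^2|\dot\mu(\cdot,r)|^2\le C_\varphi/T$.
Hence $\dot\mu_\infty=0$, contradicting Proposition \ref{prop:liou}.
\end{proof}

\section{Construction of the fillings}

We return to both geometries. The first step corrects a metric of small
defect to an Einstein metric. It combines the gauge and barriers of
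\cite{Biq,AB} with Bamler's result in (B). For a weight $w$, put
$\|f\|_{k,\beta;w}=\sup_xw(x)^{-1}\|f\|_{C^{k,\beta}(B(x,1))}$.

\begin{lemm}\label{lem:corr}
There are $\delta_0>0$ and $C$ with the following property. Let $\bar g$ be
a smooth metric on the ball with defect at most $\delta\le\delta_0$, equal
to $g_\cD$ on $\{r\ge R\}$. Then there is an Einstein metric $g=\bar g+h$
with boundary at infinity $\cD$ and $\|h\|_{C^{2,\beta}}\le C\delta$. Its
defect tends uniformly to zero with $\delta$. Moreover
\begin{equation}\label{eq:w}
 \|h\|_{2,\beta;w}\le C\|\Ric(\bar g)-\lambda\bar g\|_{0,\beta;w}
\end{equation}
for all weights $w=a+w_\sigma$, where $a\ge0$, $\frac12\le\sigma\le\cH-1$
and $w_\sigma=\min(1,e^{-\sigma(r-R)})$.
\end{lemm}

\begin{proof}
We solve $\Ric(g)-\lambda g+\frac12\cL_\xi g=0$, where $\xi$ is $g$-dual to
$-\operatorname{div}_{\bar g}g+\frac12d\Tr_{\bar g}g$. The linearization at
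$\bar g$ is $P=\frac12\nabla^*\nabla-\Rr$, up to a term of order zero and
size $O(\delta)$. For small $\delta$,
\begin{equation}\label{eq:sup}
 \|h\|_{C^{2,\beta}}\le C\|Ph\|_{C^{0,\beta}}\qquad(h\in C^{2,\beta}).
\end{equation}
Otherwise Schauder estimates and a pointed limit would give a nonzero
bounded solution of $P_0h=0$, contradicting (B).

Let $\rho$ be the distance from the origin. Then $\Delta\rho\ge\cH-o(1)$ as
$\delta\to0$. For small $\rho$ this is Euclidean comparison, and for
bounded $\rho$ it follows from convergence to $\X$. For large $\rho$,
compare $\nabla^2\rho$ with the solution of the Riccati equation which
starts from zero a large fixed distance earlier.

By Kato's inequality and (B),
$-\frac12\Delta|h|-(1+o(1))|h|\le|Ph|$. Also
$\frac12\sigma(\cH-\sigma)\ge\frac98$ for
$\frac12\le\sigma\le\cH-\frac12$. So $e^{-(\cH-1/2)\rho}$ is a strict
supersolution. For compactly supported $f$, Dirichlet problems on large
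balls therefore give a solution of $Ph=f$ with $h=O(e^{-(\cH-1/2)\rho})$.

Suppose in addition $\|f\|_{0,\beta;w_\sigma}\le1$. Then $|h|\le C$ by
\eqref{eq:sup}. On $\{r\ge R\}$ we have $|dr|=1$ and $\Delta r=\cH$, so
$w_\sigma$ is a strict supersolution there. The maximum principle gives
$|h|\le Cw_\sigma$. By exhaustion and Schauder estimates, $P$ is invertible
on the unweighted spaces, and its inverse is uniformly bounded for the
weight $w_\sigma$. Writing $f=(a/w)f+(w_\sigma/w)f$ gives the same bound
for $w$.

The nonlinear remainder has $\|\cdot\|_{0,\beta;w}$ norm at most
$C\|h\|_{C^{2,\beta}}\|h\|_{2,\beta;w}$. So the usual iteration converges
in $C^{2,\beta}$, and its limit satisfies \eqref{eq:w}. The Bianchi
identity gives $(\nabla^*\nabla-\Ric_g)\xi=0$. Since $\xi$ is bounded and
$\Ric_g$ is uniformly negative, $\xi=0$, and $g$ is Einstein.

Taking $w=w_{1/2}$ and using elliptic regularity shows that $\cD$ is the
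boundary at infinity. As $\delta\to0$, the Einstein metrics $g$ converge
smoothly to $\X$ for any choice of base points. This gives the claim about
the defect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $g^s=g_{\cD_s}$, chosen smoothly in $s$, with $g^0$ asymptotic to
$g_0$. Fix $\delta\le\delta_0$ so small that the metrics produced by Lemma
\ref{lem:corr} have negative curvature and defect at most $\delta_1$.

By (A) we can choose $R$, depending on $\epsilon$ and on the path, as
follows. For all $s$, on the ball of radius $1/\epsilon$ about any point of
$\{r\ge R-2\}$, the metric $g^s$ and the function $r$ are $\epsilon$-close
in $C^{[1/\epsilon]}$ to their homogeneous model. We ask the same closeness
between $g^0$ and $g_0$. Below, $o(1)$ denotes a quantity tending to zero
with $\epsilon$, uniformly in the path. For instance $g^s$ has defect
$o(1)$ on $\{r\ge R-2\}$.

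Call $s$ \emph{good} if there is a metric on the ball with defect at most
$\delta/2$, equal to $g^s$ on $\{r\ge R-1\}$. Gluing $g^0$ to $g_0$ shows
that $0$ is good. Suppose that $s'$ is good and that $s$ is close to $s'$.
Interpolating on the fixed compact shell $R-1\le r\le R$ gives a metric
$\bar g$ with defect at most $\delta$, equal to $g^s$ on $\{r\ge R\}$. The
allowed size of $|s-s'|$ does not depend on $s'$. We shall prove that $s$
is good. After finitely many steps $1$ is then good, and Lemma
\ref{lem:corr} gives the theorem.

Let $g=\bar g+h$ be the Einstein metric of Lemma \ref{lem:corr}. Outside a
compact set its defect is $O(\epsilon)$. By Theorem \ref{th:est},
\begin{equation}\label{eq:small}
 \sup\df_g=o(1).
\end{equation}
Next use \eqref{eq:w} with $\sigma=10$ and $a=o(1)$. With elliptic
regularity it gives
\begin{equation}\label{eq:fast}
 |\nabla^kh|\le C_ke^{-10(r-R)}+o(1)\qquad\text{on }\{r\ge R+1\}.
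\end{equation}
Thus $g$ is close to $g^s$ far out in the collar. It remains to recover the
full width of the collar.

Fix a large $T$. Let $\mathbf n$ be the outward unit normal of $\{r=R+T\}$
for $g$, and put
\[ F(x,r)=\exp^g_{(x,R+T)}\big((r-R-T)\mathbf n\big),
   \qquad R-2\le r\le R+T. \]
We claim that, with $C$ independent of $T$,
\begin{equation}\label{eq:fermi}
 \|F^*g-g^s\|_{C^3}\le Ce^{-5T}+o(1).
\end{equation}
It suffices to check this in any pointed limit as $\epsilon\to0$, with $T$
fixed and $r$ shifted by $R$. Both $g^s$ and, by \eqref{eq:small}, $g$
converge smoothly to $g_0$. By \eqref{eq:fast}, the identity map
subconverges to a map $\iota$ from $\{r>1\}\subset S$ to $\X$, with
$\iota^*g_0-g_0=O(e^{-10r})$ in every $C^k$. The map $F$ converges to the
normal exponential map of $\iota(\{r=T\})$.

Fix $y_0\in N$. At $(y_0,T)$, the differential of $\iota$ preserves the
metric and the curvature tensor up to $O(e^{-10T})$. After composing with
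an isometry, $\iota$ is therefore $O(e^{-10T})$-close to the identity in
$C^5$ near this point. Isometries act transitively on unit vectors. So for
$y$ near $y_0$ we can write
\[ F(y,r)=\exp(Z(y))\cdot(y,r),\qquad Z(y)\in\mf g , \]
where $Z$ and its first four derivatives are $O(e^{-10T})$, measured at
$(y_0,T)$. Now measure them at $(y_0,r)$, with $-2\le r\le T$. The
eigenvalues of $\operatorname{ad}H$ on $\mf g$ lie in $[-1,1]$, so the norm
of a Killing field grows by a factor of at most $Ce^T$. Each derivative in
$y$ costs another factor $Ce^T$. Hence $F$ is $O(e^{-5T})$-close to the
identity to order four at $(y_0,r)$. This proves \eqref{eq:fermi}.

Choose $T$, and then $\epsilon$, so that the right side of \eqref{eq:fermi}
is much smaller than $\delta$. Then $F(\cdot,R-2)$ is an immersion with
positive definite second fundamental form. By Alexander's theorem
\cite{Ale}, such a compact connected hypersurface in a Hadamard manifold of
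dimension at least $3$ is embedded and bounds a convex body. The map $F$ is
the outward normal exponential map of this body, so it is an embedding. It
is thus a collar of the boundary of the ball $\{r\le R+T\}$. By uniqueness
of collars, it extends to a diffeomorphism of that ball.

Take $F^*g$ on $\{r\le R-2\}$ and $g^s$ on $\{r\ge R-1\}$, and interpolate
between them. By \eqref{eq:small} and \eqref{eq:fermi}, the defect of this
metric is at most $\delta/2$. So $s$ is good.
\end{proof}

For Theorem \ref{th:hor}, we smooth the distribution at each level $r$ on
the scale seen by the metric at that level. A regularization of this kind
is used for conformal structures in \cite{BL}.

\begin{proof}[Proof of Theorem \ref{th:hor}]
Put $A=\Pi-\Pi_0$. For a symmetric matrix $Q$ near $\Pi_0(x)$, compress $Q$
to $T_xS^n$, and let $\mathsf p(Q)$ be the spectral projection for the
eigenvalues near $1$. For $y\in S^n$ define the frozen projection
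$\Pi^y=\mathsf p(\Pi_0+A(y))$. It agrees with $\Pi$ at $y$, and is
$O(\epsilon)$-close to $\Pi_0$ in every $C^k$. Put
\[ d_y(x)=\big(|x-y|^4+|(1-\Pi(y))(x-y)|^2\big)^{1/4}. \]
We first show that
\begin{equation}\label{eq:lip}
 |A(x)-A(y)|\le C\epsilon\,d_y(x).
\end{equation}
We may assume that $t=d_y(x)$ is small. By the ball-box theorem \cite{NSW},
$y$ is joined to $x$ by a unit speed curve of length at most $Ct$ which is
horizontal for $\Pi^y$. Let $v$ be its velocity, and solve
$\dot z=\Pi(z)v$ starting from $y$. The curve $z$ is tangent to $\cD$, so
along it $|A-A(y)|$ and $|\Pi-\Pi^y|$ are at most $C\epsilon t$. By
Gronwall's lemma, its endpoint $y'$ satisfies $|y'-x|\le C\epsilon t^2$.
Hence $d_{y'}(x)\le t/2$ for small $\epsilon$. Iterating gives
\eqref{eq:lip}.

Fix a compactly supported cutoff $\varphi\ge0$, equal to $1$ near $0$, and
put
\[ k(x,y,r)=\varphi\big(e^{2r}d_y(x)^4\big),\qquad
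   A_r(x)=\frac{\int k(x,y,r)A(y)\,dy}{\int k(x,y,r)\,dy}. \]
Let $\Pi_r=\mathsf p(\Pi_0+\zeta(r)A_r)$, where $\zeta=0$ for $r\le1$ and
$\zeta=1$ for $r\ge2$. Define
\begin{equation}\label{eq:gbar}
 \bar g=dr^2+4\sinh^2(\tfrac r2)\,|\Pi_r\,dx|^2
        +\sinh^2(r)\,|(1-\Pi_r)\,dx|^2 .
\end{equation}
If $A=0$, this is $g_0$. On any bounded range of $r$ it is
$O(\epsilon)$-close to $g_0$ in $C^3$.

Near a point $(x_0,r_0)$ with $r_0$ large, put $t=e^{-r_0/2}$. Use the
coordinates $r-r_0$ and $(v,z)$, where
\[ x=\exp_{x_0}(tv+t^2z),\qquad v\in\cD_{x_0},\ z\in\cD_{x_0}^\perp . \]
Let these coordinates range over a bounded set. By \eqref{eq:lip}, every
$y$ in the support of $k$ satisfies $\Pi(y)-\Pi(x_0)=O(t)$, and so has
bounded coordinates too. For all $y$ with bounded coordinates,
$A(y)-A(x_0)=O(\epsilon t)$. It follows that in these coordinates $k$ has
bounded derivatives in $(x,r)$, and integral bounded below. Therefore
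\[ \Pi_r=\Pi^{x_0}+O(\epsilon t) \]
with all derivatives. Since $dx=O(t)$ and $e^r=O(t^{-2})$, replacing
$\Pi_r$ by $\Pi^{x_0}$ in \eqref{eq:gbar} changes $\bar g$ by $O(\epsilon)$
in $C^3$. As $r_0\to\infty$, the metric built from $\Pi^{x_0}$ converges
uniformly to a homogeneous metric $O(\epsilon)$-close to that of $S$, by
the rescaling in (A). Thus $\sup\df_{\bar g}\to0$ as $\epsilon\to0$,
uniformly in $\cD$.

The Levi bracket of $\cD$ is $(1-\Pi)(d\Pi(X)Y-d\Pi(Y)X)$, which involves
only derivatives along $\cD$. So $\cD$ is $C\epsilon$-pinched, and we can
choose $(\gamma,\eta^2)$ to be $O(\epsilon)$-close to
$(|\Pi\,dx|^2,\frac14|(1-\Pi)dx|^2)$. For fixed smooth $\cD$, we have
$\Pi=\Pi^{x_0}+O(\epsilon t)+O_\cD(t^2)$ with all derivatives in the
coordinates above. Hence $\bar g-g_\cD=O(\epsilon)$ in $C^3$ beyond some
radius depending on $\cD$. Glue the two metrics there and apply Lemma
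\ref{lem:corr}, whose constants do not depend on $R$.
\end{proof}

By \eqref{eq:small}, the defect of the metrics in Theorem \ref{th:main}
tends to zero with $\epsilon$. For fillings of this kind, the hypothesis of
that theorem is also necessary, up to the values of the constants.

\begin{prop}\label{prop:conv}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If
$\cD$ is the boundary at infinity of a metric $g$ with defect at most
$\delta$, then $\cD$ is diffeomorphic to the endpoint of a path of
$\epsilon$-pinched distributions starting from $\cD_0$.
\end{prop}

\begin{proof}
Consider a hypersurface with unit normal $\mathbf n$ and second fundamental
form $I\!I$. The operator $R(\cdot,\mathbf n)\mathbf n$ has eigenvalues
near $-\frac14$ and $-1$. Let $E$ be the spectral subbundle for the former.
Differentiating the spectral projection shows that the Levi bracket of $E$
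is a smooth function of $(R,\mathbf n,\nabla R,I\!I)$, linear in
$(\nabla R,I\!I)$.

On the geodesic spheres about the origin, the Riccati equation shows that
$I\!I$ differs from its value in $\X$ by a relative error which tends to
zero with $\delta$, uniformly in the radius $\rho$. So $E$ is
$\epsilon$-pinched on all these spheres. As $\rho\to0$, it converges after
rescaling to a distribution which is smoothly close to $\cD_0$.

The convexity of $r$ near infinity gives $\nabla\rho-\nabla r\to0$. Far
out, both Hessians are close to that of a Busemann function of $\X$. So a
large level set of $(1-t)\rho+tr$, for $0\le t\le1$, deforms a geodesic
sphere to a level set of $r$, keeping $E$ pinched. On that level set, $E$
is arbitrarily $C^1$-close to $\cD$ with respect to $g$, because the two
coincide in Heber's models. Linear interpolation at both ends completes
the path.
\end{proof}

\begin{thebibliography}{NSW85}

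\bibitem[Ale77]{Ale} S.~Alexander, \emph{Locally convex hypersurfaces of
negatively curved spaces}, Proc. Amer. Math. Soc. \textbf{64} (1977),
321--325.

\bibitem[Anc87]{Anc} A.~Ancona, \emph{Negatively curved manifolds, elliptic
operators, and the Martin boundary}, Ann. of Math. \textbf{125} (1987),
495--536.

\bibitem[AS85]{AS} M.~Anderson and R.~Schoen, \emph{Positive harmonic
functions on complete manifolds of negative curvature}, Ann. of Math.
\textbf{121} (1985), 429--461.

\bibitem[AB09]{AB} S.~Armstrong and O.~Biquard, \emph{Einstein metrics with
anisotropic boundary behaviour}, arXiv:0901.1051.

\bibitem[BL17]{BL} E.~Bahuaud and J.~M.~Lee, \emph{Low regularity
Poincar\'e--Einstein metrics}, arXiv:1701.01481.

\bibitem[Bam15]{Bam} R.~Bamler, \emph{Stability of symmetric spaces of
noncompact type under Ricci flow}, Geom. Funct. Anal. \textbf{25} (2015),
342--416. Numbering as in arXiv:1011.4267.

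\bibitem[BH19]{BH} Y.~Benoist and D.~Hulin, \emph{Harmonic measures on
negatively curved manifolds}, Ann. Inst. Fourier \textbf{69} (2019),
2951--2971.

\bibitem[Biq00]{Biq} O.~Biquard, \emph{M\'etriques d'Einstein
asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem[GL91]{GL} C.~R.~Graham and J.~M.~Lee, \emph{Einstein metrics with
prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991),
186--225.

\bibitem[Heb98]{Heb} J.~Heber, \emph{Noncompact homogeneous Einstein
spaces}, Invent. Math. \textbf{133} (1998), 279--352.

\bibitem[Kos61]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the
generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961),
329--387.

\bibitem[NSW85]{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger, \emph{Balls and
metrics defined by vector fields I}, Acta Math. \textbf{155} (1985),
103--147.

\bibitem[Sha00]{Sha} Y.~Shalom, \emph{Rigidity of commensurators and
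irreducible lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\bibitem[Yam93]{Yam} K.~Yamaguchi, \emph{Differential systems associated
with simple graded Lie algebras}, Adv. Stud. Pure Math. \textbf{22} (1993),
413--494.

\end{thebibliography}

\end{document}
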